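\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\oball}{\mathbf{U}}
\newcommand{\cball}{\mathbf{B}}
\newcommand{\nb}{\mathbf{N}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cech}{\check{\mathsf{H}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
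\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\mr}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\begin{document}
\title[Plateau's problem in metric spaces]{Plateau's problem with \v{C}ech homological conditions in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a complete metric space and $d$ a positive integer. Under a retraction condition and a weak compactness condition on $\Omega$, we solve Reifenberg's Plateau problem of dimension $d$ in $\Omega$, for every compact boundary, every coefficient group and every semi-elliptic definition of volume. In particular, sets of least Hausdorff measure exist in all dimensions in complete CAT(0) spaces and in compact locally Lipschitz $(d-1)$-connected subsets of $\R^n$, and in dimension two in all dual Banach spaces. We also show that semi-ellipticity is necessary. Hence the remaining case, Hausdorff measure with $d\geq3$ and non-Euclidean tangents, is equivalent to a form of Busemann's problem on the minimality of flat discs.
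\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a metric space, $B_0\subseteq\Omega$ a nonempty compact set, $G$ an abelian group, and $L$ a subgroup of the \v{C}ech homology group $\cech_{d-1}(B_0;G)$. A compact set $E\supseteq B_0$ \emph{spans} $L$ if the inclusion $B_0\to E$ sends $L$ to zero. The spanning subsets of $\Omega$ are the \emph{competitors}, and one looks for a competitor which minimizes $\HM^d(E\setminus B_0)$.

For $\Omega=\R^n$ this problem was solved by Reifenberg \cite{Rei} when $G$ is compact, and by Fang \cite{F1} for every $G$. The approach through weak limits of measures was developed in \cite{DGM,DDG,Lab}. Harrison and Pugh \cite{HP} treated, for compact $G$, those compact Lipschitz neighborhood retracts in $\R^n$ which are uniformly localizable. Fang \cite[Theorem 1.2]{F2} obtained minimizers for every $G$ when $\Omega$ is a closed $C^2$ submanifold of $\R^n$, its boundary is contained in $B_0$, and some minimizing sequence is uniformly bounded. He later solved the problem in Hilbert space \cite{F3}, by projecting orthogonally onto finite-dimensional subspaces. That paper names two obstacles to going further: the Federer--Fleming projection is lost in infinite dimension, and a normed space need not have measure-decreasing projections. Existence theorems in metric and normed spaces are known for other kinds of surfaces, namely currents \cite{AK2,W2}, discs \cite{LW} and $G$-chains \cite{DV}. There area is counted with multiplicity, and a compactness theorem is available.

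In this paper we solve Reifenberg's problem in a class of metric spaces which need not be smooth, infinitesimally Euclidean, finite-dimensional or locally compact. We write $|x-y|$ for distances and $\nb(A,r)$ for the closed $r$-neighborhood of $A$.

\begin{definition}\label{def:retract}
Let $\Omega$ be a closed subset of a Banach space $X$, and let $\Omega_0\subseteq\Omega$. We call $\Omega$ a \emph{$d$-retract near $\Omega_0$} if there are $M\geq1$ and $\delta>0$ with the following property. For every compact $S\subseteq\cconv(\Omega)\cap\nb(\Omega_0,\delta)$ with $\HM^d(S\setminus\Omega)<\infty$, there is a continuous map $\rho:S\to\Omega$ such that
\[
\rho=\id\text{ on }S\cap\Omega,\qquad \HM^d(\rho(S\setminus\Omega))\leq M\HM^d(S\setminus\Omega).
\]
A complete metric space $\Omega$ is a \emph{$d$-retract} if, for some isometric embedding in a Banach space, this holds near every bounded $\Omega_0$. It is a \emph{uniform $d$-retract} if this holds with $\Omega_0=\Omega$.

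We say that $\Omega$ \emph{has generalized limits} if one can assign a point $\Lim x_k\in\Omega$ to each bounded sequence $\{x_k\}\subseteq\Omega$, so that a constant sequence is sent to its value and $|\Lim x_k-\Lim y_k|\leq\limsup_k|x_k-y_k|$.
\end{definition}

We say that $\Omega$ has \emph{Euclidean $d$-tangents} if the tangent norms of every $d$-rectifiable subset of $\Omega$ are Euclidean almost everywhere. In the next three statements, $B_0$, $G$ and $L$ are arbitrary.

\begin{theorem}\label{thm:H}
Let $\Omega$ be a $d$-retract which has generalized limits. Suppose that $d\leq2$, or that $\Omega$ has Euclidean $d$-tangents. If there is a uniformly bounded minimizing sequence, then some competitor minimizes $\HM^d(E\setminus B_0)$. If $\Omega$ is a uniform $d$-retract, it suffices that a competitor exists.
\end{theorem}

\begin{corollary}\label{co:examples}
If a competitor exists, then some competitor minimizes $\HM^d(E\setminus B_0)$ in each of the following cases:
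\begin{enumerate}
\item $\Omega$ is a closed, locally Lipschitz $(d-1)$-connected subset of $\R^n$, and there is a uniformly bounded minimizing sequence;
\item $\Omega$ is a complete CAT(0) space;
\item $\Omega$ is the sub-Riemannian Heisenberg group $\mathbb{H}^n$, and $d\leq n$;
\item $d\leq2$, and $\Omega$ is a weak$^*$ closed convex subset of a dual Banach space, an $L^1$ space, an injective metric space, or a compact doubling space which is locally Lipschitz $(d-1)$-connected.
\end{enumerate}
\end{corollary}

Lipschitz connectivity is recalled in Section \ref{sec:retracts}. Case (1) covers all closed Lipschitz neighborhood retracts and all closed Lipschitz submanifolds, wherever their boundary lies. So it contains \cite[Theorem 1.2]{F2}. Case (2) contains the theorem of \cite{F3}. Neighborhood retracts in $\R^n$ are also within reach of the Euclidean limit theorems of \cite{F2,Lab}; the main point here is to leave Euclidean and Hilbert spaces.

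The restriction on $d$ or on the tangents comes only from the choice of $\HM^d$ as the area. There are several natural definitions of volume in metric spaces, and they agree on spaces with Euclidean tangents. A volume is semi-elliptic if flat discs in normed spaces minimize it; see Section \ref{sec:prelim} for the precise definitions. Gromov's mass$^*$ is semi-elliptic in every dimension.

\begin{theorem}\label{thm:V}
Let $d\geq1$, let $\V$ be a semi-elliptic $d$-volume, and let $\Omega$ be a $d$-retract which has generalized limits. Suppose that $m=\inf\{\V(E\setminus B_0):E\text{ is a competitor}\}$ is finite. If $\Omega$ is a uniform $d$-retract, or if there is a uniformly bounded minimizing sequence, then $m$ is attained by a competitor $E$ such that $E\setminus B_0$ is $d$-rectifiable.

If moreover $\Omega$ is proper, and $\{F_k\}$ is any uniformly bounded minimizing sequence with $\V\mr(F_k\setminus B_0)\wc\nu$, then $E=B_0\cup\spt\nu$ is such a minimizer and $\nu=\V\mr(E\setminus B_0)$.
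\end{theorem}

The hypothesis on $\V$ is optimal, and the retraction hypothesis cannot be omitted.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$. In each of the following situations there are $B_0$, $G$ and $L$ for which the infimum is finite and is not attained.
\begin{enumerate}
\item $\V$ is any $d$-volume which is not semi-elliptic, and $\Omega$ is a cube with a suitable metric, biLipschitz equivalent to the Euclidean one.
\item $\V=\HM^d$, and $\Omega$ is a suitable compact subset of $\R^{2d+2}$.
\end{enumerate}
\end{theorem}

Thus, for a given $d\geq3$, Theorem \ref{thm:H} holds with no assumption on tangents if and only if $\HM^d$ is semi-elliptic. This is Busemann's problem on the minimality of flat discs (see \cite{BI}), stated for Almgren's class of competitors. To our knowledge it is open, and we do not settle it.

The proof has three steps. First, an isoperimetric inequality for compact sets, independent of the ambient dimension, gives lower density bounds. Second, Lemma \ref{le:key} transfers quasiminimality from a Banach space to its images in $\ell^N_\infty$, with constants independent of $N$. Together with a theorem of Bate \cite{Bate}, it gives rectifiability and lower semi-continuity. No upper Ahlfors bound is used. Third, a penalized problem in the convex hull of a single competitor turns any minimizing sequence into a uniformly compact one. We then pass to the limit as is done for currents in \cite{AK2,W2}.

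\section{Preliminary}\label{sec:prelim}
We denote by $\oball(x,r)$ and $\cball(x,r)$ the open and closed balls, and put $\partial\cball(x,r)=\{y:|y-x|=r\}$. The letter $X$ always denotes a Banach space, and $\ell_\infty^N$ is $\R^N$ with the maximum norm. We normalize $\HM^k$ to be the Lebesgue measure $\LM^k$ on Euclidean $\R^k$. The unit ball of every $k$-dimensional normed space then has the same measure $\omega_k$.

If $A$ is a compact metric space, $u:A\to\R$ is 1-Lipschitz and $k\geq1$, Eilenberg's inequality \cite[2.10.25, 2.10.26]{Fed} gives
\begin{equation}\label{eq:eil}
\int_a^b\HM^{k-1}(A\cap\{u=s\})\ud s\leq C_k\HM^k(A\cap\{a\leq u\leq b\}).
\end{equation}
For a finite Borel measure $\nu$ on a compact metric space, put $\Theta^{*k}(\nu,x)=\limsup_{r\to0}\nu(\cball(x,r))/(\omega_kr^k)$. For a Borel set $A$ we have \cite[2.10.19]{Fed}
\begin{equation}\label{eq:dens}
\begin{aligned}
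\Theta^{*k}(\nu,\cdot)\geq t\text{ on }A\ &\Longrightarrow\ \nu(A)\geq t\HM^k(A),\\
\Theta^{*k}(\nu,\cdot)\leq t\text{ on }A\ &\Longrightarrow\ \nu(A)\leq2^kt\HM^k(A).
\end{aligned}
\end{equation}
Hence $\Theta^{*k}(\nu,\cdot)$ is finite $\HM^k$-a.e., and it vanishes $\HM^k$-a.e.\ on any $\nu$-null set. Also, if $\HM^k(A)<\infty$, then $\Theta^{*k}(\HM^k\mr A,\cdot)\geq2^{-k}$ a.e.\ on $A$.

A set is \emph{$d$-rectifiable} if $\HM^d$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^d$. A Borel set $S$ of finite $\HM^d$ measure splits as $S^{rec}\sqcup S^{irr}$, with $S^{rec}$ rectifiable and $S^{irr}$ purely unrectifiable. We use the following facts from \cite{Kir,AK1} about a $d$-rectifiable Borel set $R$ of finite measure. It has a $d$-dimensional tangent normed space $T_xR$ at almost every point, and the area formula holds. Almost every level set of a Lipschitz function on $R$ is $(d-1)$-rectifiable. For every $\varepsilon>0$, almost all of $R$ is a countable disjoint union of compact sets, each $(1+\varepsilon)$-biLipschitz equivalent to a subset of a $d$-dimensional normed space.

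\begin{theorem}[Bate {\cite[Theorem 1.1]{Bate}}]\label{thm:bate}
Let $Y$ be a complete metric space. Let $I\subseteq Y$ be purely $d$-unrectifiable, with $\HM^d(I)<\infty$ and $\liminf_{r\to0}r^{-d}\HM^d(I\cap\cball(x,r))>0$ for $\HM^d$-a.e.\ $x\in I$. Then the maps $f$ with $\HM^d(f(I))=0$ are uniformly dense among the bounded 1-Lipschitz maps from $Y$ to Euclidean $\R^N$.
\end{theorem}

A \emph{$d$-volume} $\V$ assigns to each $d$-dimensional normed space $W$ a measure $\theta(W)\HM^d$, in such a way that $\theta=1$ for Euclidean spaces and linear maps of norm at most 1 do not increase measure; see \cite{APT}. We put
\[
\V(S)=\int_{S^{rec}}\theta(T_xS^{rec})\ud\HM^d(x)+\HM^d(S^{irr})
\]
if $\HM^d(S)<\infty$, and $\V(S)=\infty$ otherwise. This is a Borel measure. By John's theorem,
\[
\beta^{-1}\HM^d\leq\V\leq\beta\HM^d,\qquad\beta=d^{d/2}.
\]
By the area formula, $\V(f(R))\leq\lambda^d\V(R)$ if $R$ is rectifiable and $f$ is $\lambda$-Lipschitz. Hausdorff measure corresponds to $\theta\equiv1$. Gromov's mass$^*$ \cite{G2} assigns to $W$ the largest of the measures $|\xi_1\wedge\dots\wedge\xi_d|$, where $\xi_i\in W^*$ and $\|\xi_i\|\leq1$.

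\begin{definition}[Compare \cite{Alm}]
A $d$-volume $\V$ is \emph{semi-elliptic} if $\V(Q)\geq\V(D)$ whenever $D$ is the unit ball of a $d$-dimensional subspace $W$ of some $\ell_\infty^N$, and $Q\subseteq\ell_\infty^N$ is a compact $d$-rectifiable set which contains the relative boundary $\partial D$ and does not retract onto it.
\end{definition}

The next lemma is essentially known. For $d=2$ it is the argument of \cite[Section 3]{BI}; see also \cite{DV}.

\begin{lemma}\label{le:elliptic}
Mass$^*$ is semi-elliptic for every $d$, and $\HM^d$ is semi-elliptic for $d\leq2$.
\end{lemma}
\begin{proof}
Let $\pi:\ell_\infty^N\to\R^d$ be linear and injective on $W$. Then $\pi(Q)\supseteq\pi(D)$. Otherwise $(\pi|_W)^{-1}\circ\pi$, followed by a radial projection, would retract $Q$ onto $\partial D$.

For mass$^*$, choose $\xi_1,\dots,\xi_d$ which realize it on $W$, extend them by the Hahn--Banach theorem, and put $\pi=(\xi_1,\dots,\xi_d)$. The area formula gives $\V(Q)\geq\LM^d(\pi(Q))\geq\LM^d(\pi(D))=\V(D)$. For $d=1$, mass$^*$ is $\HM^1$.

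Let $d=2$. Let $\pm\xi_1,\dots,\pm\xi_n$ be the functionals which equal 1 on the sides of the polygon $D$, extended to $\ell^N_\infty$ with norm 1. By \cite[Proposition 2.2]{BI}, there are weights $p_i\geq0$ such that $\omega_2\sum_{i<j}p_ip_j|\xi_i\wedge\xi_j|\leq\HM^2$ on every 2-plane of $\ell_\infty^N$, with equality on $W$. With $\pi_{ij}=(\xi_i,\xi_j)$ we get
\[
\HM^2(Q)\geq\omega_2\sum_{i<j}p_ip_j\LM^2(\pi_{ij}(Q))\geq\omega_2\sum_{i<j}p_ip_j\LM^2(\pi_{ij}(D))=\HM^2(D).\qedhere
\]
\end{proof}

\v{C}ech homology of compact spaces is homotopy invariant, commutes with inverse limits, and agrees with cellular homology on finite complexes \cite{ES}. It is not exact for general $G$, and we use exactness only for finite complexes. For maps $f_0,f_1:A\to X$, we put
\[
[f_0,f_1](A)=\{(1-t)f_0(y)+tf_1(y):y\in A,\ 0\leq t\leq1\}.
\]

\begin{lemma}\label{le:cont}
Let $E\subseteq X$ be compact and $\iota:B_0\to E$ continuous. Suppose that the sets $S_j$ span $L$, that $f_j:S_j\to\nb(E,\eta_j)$ are continuous with $\eta_j\to0$, and that $f_j|_{B_0}\to\iota$ uniformly. Then $\iota_*L=0$ in $\cech_{d-1}(E;G)$.
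\end{lemma}
\begin{proof}
The sets $R_n=E\cup\bigcup_{j\geq n}\big(f_j(S_j)\cup[\iota,f_j](B_0)\big)$ are compact and decrease to $E$. In $R_n$ the map $\iota$ is homotopic to $f_n|_{B_0}$, which factors through $S_n$. So $\iota_*L=0$ in each $R_n$, and hence in the inverse limit $E$.
\end{proof}

\begin{definition}
Let $A\subseteq T$ be compact metric spaces and $f:A\to X$ a continuous map. A compact set $Q\subseteq X$ \emph{absorbs $f$ over $T$} if, for every open $V\supseteq Q$, the map $f$ extends to a continuous map $T\to V$. If $T\subseteq X$ and $f$ is the inclusion, we say that $Q$ absorbs $A$ over $T$.
\end{definition}

Open subsets of $X$ are absolute neighborhood retracts, so Borsuk's homotopy extension theorem applies to them. This gives the first two of the following rules; the third is immediate.
\begin{itemize}
\item[(A1)] If $Q$ absorbs $f_1$, and $f_0$ is homotopic to $f_1$ in a compact set $R$, then $Q\cup R$ absorbs $f_0$.
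\item[(A2)] If $f$ is homotopic to a constant in every neighborhood of $Q\neq\emptyset$, then $Q$ absorbs $f$.
\item[(A3)] If $Q$ absorbs $f$ and $g:X\to X'$ is continuous, then $g(Q)$ absorbs $g\circ f$.
\end{itemize}

\begin{lemma}\label{le:replace}
Let $S\subseteq X$ span $L$. Let $A\subseteq T\subseteq S\setminus B_0$ be compact, with $T\setminus A$ open in $S$. If $Q$ absorbs $A$ over $T$, then $(S\setminus(T\setminus A))\cup Q$ spans $L$.
\end{lemma}
\begin{proof}
There are continuous maps $T\to\nb(Q,1/j)$ which fix $A$. Extend them to $S$ by the identity and apply Lemma \ref{le:cont}.
\end{proof}

\section{Deformation theorems}
\begin{lemma}\label{le:track}
Let $k\geq0$, and let $A$ be a Borel subset of a compact metric space. If $f_0,f_1:A\to X$ are locally $\lambda$-Lipschitz and $|f_0-f_1|\leq h$, then $\HM^{k+1}([f_0,f_1](A))\leq C_kh\lambda^k\HM^k(A)$.
\end{lemma}
\begin{proof}
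The case $k=0$ is clear. For $k\geq1$, we split $A$ into countably many Borel pieces and so assume that the maps are $\lambda$-Lipschitz. Cover $A$ by sets $A_i$ of diameter at most $t_i$, where the $t_i>0$ are small. Cutting $[0,1]$ into equal intervals, we cover $[f_0,f_1](A_i)$ by at most $1+h/(\lambda t_i)$ sets of diameter at most $2\lambda t_i$. Now sum over $i$ and refine the cover.
\end{proof}

The next lemma is the Federer--Fleming deformation on a randomly translated grid; compare \cite[4.2.6--4.2.9]{Fed}. For $I\subseteq\{1,\dots,N\}$ with $d$ elements, $\pi_I:\R^N\to\R^d$ denotes the coordinate projection.

\begin{lemma}\label{le:grid}
For $N\geq d$ there are $c_N,C_N>0$ with the following property. Let $A\subseteq T$ be compact metric spaces with $\HM^{d-1}(A)<\infty$, let $f:T\to\ell_\infty^N$ be $\lambda$-Lipschitz, and let $t>0$. Suppose that $\LM^d(\pi_If(T))\leq c_Nt^d$ for every $I$. Then there is a continuous map $g$ from $T$ to the $(d-1)$-skeleton of a cubical grid of mesh $t$, such that
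\[
|g-f|\leq t,\qquad\HM^d([f,g](A))\leq C_Nt\lambda^{d-1}\HM^{d-1}(A).
\]
\end{lemma}
\begin{proof}
We may assume that $t=1$. Choose $a\in[0,1]^N$ uniformly at random. Put $u_i(z)=\dist(z_i,a_i+\Z)$, and let $b(z)$ be the $d$-th smallest of $u_1(z),\dots,u_N(z)$. If $b$ vanishes somewhere on $f(T)$, then $\pi_Ia\in\pi_If(T)+\Z^d$ for some $I$. This has probability at most $1/4$ if $c_N=\frac14\binom Nd^{-1}$. For fixed $z$, the probability that $b(z)\leq s$ is at most $\binom Nd(2s)^d$, so $b(z)^{1-d}$ has bounded expectation. Hence we can fix $a$ such that
\[
b>0\text{ on }f(T),\qquad\int_A(b\circ f)^{1-d}\ud\HM^{d-1}\leq C_N\HM^{d-1}(A).
\]
Define $\phi$ on $\{b>0\}$ by
\[
\phi_i(z)=n_i+\frac{z_i-n_i}{2\max\{u_i(z),b(z)\}},
\]
where $n_i$ is a point of $a_i+\Z$ nearest to $z_i$. If there are two such points, both give $\phi_i(z)=z_i$. We have $|\phi-\id|\leq1$, and $\phi$ is locally $C/s$-Lipschitz on $\{b>s\}$. At least $N-d+1$ indices satisfy $u_i\geq b$, and for these $\phi_i\in a_i+\frac12+\Z$. So $\phi$ takes values in the $(d-1)$-skeleton of a unit grid. Put $g=\phi\circ f$, apply Lemma \ref{le:track} on each set $A\cap\{2^{-j-1}<b\circ f\leq2^{-j}\}$, and sum over $j$.
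\end{proof}

The following extends \cite[Lemma 6.2]{F2} to Banach spaces.

\begin{lemma}\label{le:support}
Let $S_j\subseteq X$ span $L$, and let $E\supseteq B_0$ be a compact subset of $X$. If $\HM^d(S_j\setminus\nb(E,\eta))\to0$ for every $\eta>0$, then $E$ spans $L$.
\end{lemma}
\begin{proof}
Let $\{e_i\}$ be dense in $E$, and define $f_N:X\to\ell_\infty^N$ by $f_N(y)=(|y-e_i|)_{i\leq N}$. Then $E$ is the inverse limit of the sets $f_N(E)$. So it suffices to show that $f=f_N$, $N\geq d$, sends $L$ to zero in $\nb(f(E),4\eta)$ for every $\eta>0$.

The compact sets $T_j=\{z\in f(S_j):\dist(z,f(E))\geq\eta\}$ satisfy $\HM^d(T_j)\to0$. For large $j$, Lemma \ref{le:grid} with $A=\emptyset$ gives a map $g$ from $T_j$ to the $(d-1)$-skeleton of a grid of mesh $\eta$, with $|g-\id|\leq\eta$. Let $\chi:\ell^N_\infty\to[0,1]$ be continuous, equal to 0 on $\nb(f(E),\eta)$ and to 1 outside $\nb(f(E),2\eta)$. Then $h=\id+\chi\cdot(g-\id)$ is continuous on $f(S_j)$ and fixes $f(B_0)$.

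Let $P$ be the union of the closed cubes of the grid which meet $\nb(f(E),3\eta)$. The image of $h$ lies in a complex $P'$ obtained from $P$ by adding finitely many cells of dimension at most $d-1$. Thus $f_*L=0$ in $P'$. Since $H_d(P',P;G)=0$, the map $H_{d-1}(P;G)\to H_{d-1}(P';G)$ is injective. So $f_*L=0$ in $P\subseteq\nb(f(E),4\eta)$.
\end{proof}

We now prove the isoperimetric inequality. The decomposition into round pieces is due to Gromov \cite{G2}, and we follow the form which Wenger \cite{W1} gave it for currents. Working with homotopies makes the result independent of $G$. For an inequality of this kind for Hausdorff content, see \cite{LLNR}.

\begin{theorem}\label{thm:iso}
For each $k\geq1$ there is $\gamma_k<\infty$, depending only on $k$, with the following property. Let $A\subseteq X$ be nonempty and compact, with $\HM^k(A)<\infty$, and let $\tau>0$. Then there is a compact set $Q$ such that $A\subseteq Q\subseteq\cconv(A)$, $A$ is contractible in every neighborhood of $Q$, and
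\[
\HM^{k+1}(Q)\leq\gamma_k\HM^k(A)^{1+1/k}+\tau.
\]
\end{theorem}
\begin{proof}
We argue by induction on $k$; constants $C$ depend only on $k$. Put $a=\HM^k(A)$. We claim that, if $a>0$, there are nonempty compact sets $Q'\subseteq\cconv(A)$ and $A'\subseteq A\cup Q'$ such that
\begin{equation}\label{eq:step}
\HM^k(A')\leq(1-10^{-k}/4)a,\qquad\HM^{k+1}(Q')\leq Ca^{1+1/k},
\end{equation}
and such that $A$ is contractible in every open $V\supseteq A\cup Q'$ in which $A'$ is contractible.

Granting this, we apply the claim repeatedly, until we reach a set $A''$ of so small a measure that a cone over it, with vertex in $A$, has $\HM^{k+1}$ measure at most $\tau$. This is possible by Lemma \ref{le:track}. Let $Q$ be the union of $A$, this cone, and the finitely many sets $Q'$ used. Summing a geometric series gives the theorem.

To prove the claim, put $\nu=\HM^k\mr A$, and let $0<\sigma<2^{-k}\omega_k$ be a small constant depending only on $k$. For $\nu$-a.e.\ $x\in A$, the number
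\[
r(x)=\sup\{r>0:\nu(\cball(x,r))\geq\sigma r^k\}
\]
lies in $(0,(a/\sigma)^{1/k}]$, and the supremum is attained. By the $5r$-covering lemma, there are disjoint balls $\cball(x_i,2r_i)$, with $r_i=r(x_i)$, such that the balls $\cball(x_i,10r_i)$ cover $\nu$-almost all of $A$. Since $\nu(\cball(x_i,10r_i))<10^k\sigma r_i^k$, we can keep finitely many of them so that
\begin{equation}\label{eq:vitali}
10^{-k}a/2\leq\sum_i\sigma r_i^k\leq a.
\end{equation}
By \eqref{eq:eil}, there is $s_i\in(r_i,2r_i)$ such that $Z_i=A\cap\partial\cball(x_i,s_i)$ satisfies $\HM^{k-1}(Z_i)\leq C\sigma r_i^{k-1}$. If $Z_i=\emptyset$, put $P_i=\{x_i\}$. For $k=1$ and small $\sigma$, this is always the case. Otherwise let $P_i\subseteq\cball(x_i,s_i)$ be the set given by the induction hypothesis for $Z_i$. Since $\sigma^{k/(k-1)}=o(\sigma)$, we can fix $\sigma$ so small that $\HM^k(P_i)\leq\sigma r_i^k/2$.

Put $T_i=A\cap\cball(x_i,s_i)$, let $Q_i$ be the cone over $T_i\cup P_i$ with vertex $x_i$, and put
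\[
A'=\Big(A\setminus\bigcup_i\oball(x_i,s_i)\Big)\cup\bigcup_iP_i,\qquad Q'=\bigcup_iQ_i.
\]
We have $\nu(\oball(x_i,s_i))\geq\sigma r_i^k$, and $\HM^{k+1}(Q_i)\leq C\sigma r_i^{k+1}$ by Lemma \ref{le:track}. So \eqref{eq:step} follows from \eqref{eq:vitali}.

Suppose that $A'$ is contractible in an open set $V\supseteq A\cup Q'$. Extending the contraction, we find an open set $V'$, with $A'\subseteq V'\subseteq V$, which is contractible in $V$. Choose $\eta>0$ such that $P_i+\oball(0,\eta)\subseteq V'$ and $Q_i+\oball(0,\eta)\subseteq V$ for all $i$. By (A2), there are continuous maps $g_i:T_i\to P_i+\oball(0,\eta)$ which fix $Z_i$. The open set $Q_i+\oball(0,\eta)$ is star-shaped, hence an absolute retract. So $g_i$ is homotopic in it to the inclusion of $T_i$, relative to $Z_i$. Gluing the $g_i$ to the identity, we obtain a map $A\to V'$ which is homotopic in $V$ to the inclusion. Thus $A$ is contractible in $V$.
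\end{proof}

\section{Quasiminimizing sequences in Banach spaces}
In this section $Y$ is a compact metric space, $U\subseteq Y$ is open, and $\{S_k\}$ is a sequence of compact subsets of $X$ with $\sup_k\HM^d(S_k)<\infty$. Each $S_k$ comes with an isometric embedding in $Y$, through which we also regard it as a subset of $Y$. Balls and limits are taken in $Y$. Convex hulls are taken in $X$.

\begin{definition}
The sequence $\{S_k\}$ is \emph{$\Lambda$-quasiminimizing in $U$} if there are numbers $\varepsilon_k\to0$ such that
\begin{equation}\label{eq:qm}
\HM^d(S_k\cap\oball(x,s))\leq\Lambda\HM^d(Q)+\varepsilon_k
\end{equation}
whenever $\cball(x,s)\subseteq U$ and $Q\subseteq\cconv(S_k)$ absorbs $S_k\cap\partial\cball(x,s)$ over $S_k\cap\cball(x,s)$.
\end{definition}

We assume throughout the section that $\{S_k\}$ is $\Lambda$-quasiminimizing in $U$ and that $\HM^d\mr S_k\wc\mu$. We put $E=U\cap\spt\mu$. Constants $C$ depend only on $d$.

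\begin{lemma}\label{le:lower}
There is $c=c(d,\Lambda)>0$ such that $\mu(\cball(x,r))\geq cr^d$ whenever $x\in E$ and $\cball(x,r)\subseteq U$. In particular, $\HM^d\mr E\leq\omega_dc^{-1}\mu$.
\end{lemma}
\begin{proof}
For $0<s\leq r$, put $v(s)=\mu(\oball(x,s))>0$ and $h(s)=\liminf_k\HM^{d-1}(S_k\cap\partial\cball(x,s))$. An empty slice is absorbed by a point. So \eqref{eq:qm} shows that $S_k\cap\partial\cball(x,s)\neq\emptyset$ for large $k$. If $d=1$, this gives $h\geq1$. If $d\geq2$, then Theorem \ref{thm:iso}, (A2) and \eqref{eq:qm} give $v\leq\Lambda\gamma_{d-1}h^{d/(d-1)}$.

By \eqref{eq:eil} and Fatou's lemma, $\int_a^bh\leq C(v(b)-v(a))$ at continuity points $a<b$ of $v$. Hence $h\leq Cv'$ a.e. In both cases, the derivative of the nondecreasing function $v^{1/d}$ is a.e.\ bounded below by a positive constant depending only on $d$ and $\Lambda$. Integration gives the first assertion, and \eqref{eq:dens} gives the second.
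\end{proof}

The next lemma is the main step. Its constants do not depend on $N$. The proof returns from $\ell_\infty^N$ to $X$ by a partition of unity which loses only a logarithm, a device familiar from Lipschitz extension theory \cite{LN}.

\begin{lemma}\label{le:key}
For every $\Gamma\geq1$ there are $\eta\in(0,1/2)$ and $\kappa>0$, depending only on $d$, $\Lambda$ and $\Gamma$, with the following property. Suppose that $x\in E$, $\cball(x,2r)\subseteq U$ and $\mu(\cball(x,2r))\leq\Gamma r^d$. Let $f:Y\to\ell_\infty^N$ be a 1-Lipschitz map such that
\begin{equation}\label{eq:coarse}
|y-y'|\leq2|f(y)-f(y')|+\eta r\quad\text{for all }y,y'\in E\cap\cball(x,r).
\end{equation}
Then for all large $k$ there is $s_k\in(r/2,r)$ such that the sets $T_k=S_k\cap\cball(x,s_k)$ and $A_k=S_k\cap\partial\cball(x,s_k)$ satisfy:
\begin{enumerate}
\item $\HM^{d-1}(A_k)\leq C\Gamma r^{d-1}$, and $A_k$ is $(d-1)$-rectifiable if $S_k$ is $d$-rectifiable;
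\item every compact $Q\subseteq\ell_\infty^N$ which absorbs $f|_{A_k}$ over $T_k$ has $\HM^d(Q)\geq\kappa r^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $r=1$. The number $\eta$ is chosen at the end. The compact set
\[
O=\{y\in\cball(x,1):\dist(y,E\cap\cball(x,1))\geq\eta\}
\]
misses $\spt\mu$, so $\HM^d(S_k\cap O)\to0$. By \eqref{eq:eil} and Chebyshev's inequality, we can choose $s_k$ such that (1) holds and $\HM^{d-1}(A_k\cap O)\to0$.

Let $e_1,\dots,e_n$ be a maximal $\eta$-separated subset of $E\cap\cball(x,1)$. By Lemma \ref{le:lower}, $n\leq c^{-1}\Gamma(3/\eta)^d$. For large $k$, choose $e_{i,k}\in S_k$ with $|e_{i,k}-e_i|\leq\eta$. For $z\in\ell_\infty^N$, put
\[
a_i(z)=|z-f(e_i)|,\qquad\psi_i(z)=\frac{\exp(-a_i(z)/\eta)}{\sum_j\exp(-a_j(z)/\eta)},\qquad g_k(z)=\sum_i\psi_i(z)e_{i,k}\in X.
\]
We have $a_i\leq\min_ja_j-\eta\log\psi_i$ and $-\sum_i\psi_i\log\psi_i\leq\log n$. Hence
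\begin{equation}\label{eq:entropy}
\sum_i\psi_ia_i\leq\min_ja_j+\eta\log n.
\end{equation}
If $|z-z'|\leq\eta/4$, then $|\psi_i(z')-\psi_i(z)|\leq(e^{2|z-z'|/\eta}-1)\psi_i(z)\leq3\eta^{-1}|z-z'|\psi_i(z)$. Since $\sum_i\psi_i=1$, we get, for such $z,z'$ and every $y\in X$,
\begin{equation}\label{eq:glip}
|g_k(z')-g_k(z)|\leq3\eta^{-1}|z-z'|\sum_i\psi_i(z)|e_{i,k}-y|.
\end{equation}
Taking $y=e_{1,k}$, we see that $g_k$ is $9/\eta$-Lipschitz.

Let $y\in A_k\setminus O$, and choose $y'\in E\cap\cball(x,1)$ with $|y-y'|<\eta$. Then $\min_ja_j(f(y))\leq2\eta$, and by \eqref{eq:coarse},
\[
|e_{i,k}-y|\leq|e_i-y'|+2\eta\leq2a_i(f(y))+5\eta.
\]
So \eqref{eq:entropy} gives $\sum_i\psi_i(f(y))|e_{i,k}-y|\leq\eta l$, where $l=9+2\log n$. Thus $|g_k\circ f-\id|\leq\eta l$ on $A_k\setminus O$, and by \eqref{eq:glip} the map $g_k\circ f$ is locally $3l$-Lipschitz there. On $A_k\cap O$ it is $9/\eta$-Lipschitz and moves points by at most 3. By Lemma \ref{le:track}, the set $R_k=[\id,g_k\circ f](A_k)\subseteq X$ satisfies
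\[
\HM^d(R_k)\leq C\Gamma\eta l^d+o(1)\quad\text{as }k\to\infty.
\]

Suppose that $Q$ absorbs $f|_{A_k}$ over $T_k$. By (A3) and (A1), the set $g_k(Q)\cup R_k\subseteq\cconv(S_k)$ absorbs $A_k$ over $T_k$. Lemma \ref{le:lower} and \eqref{eq:qm} give
\[
2^{-d}c\leq\HM^d(S_k\cap\oball(x,1/2))+o(1)\leq\Lambda(9/\eta)^d\HM^d(Q)+C\Lambda\Gamma\eta l^d+o(1),
\]
where $o(1)$ does not depend on $Q$. By the bound on $n$, we can fix $\eta=\eta(d,\Lambda,\Gamma)$ such that $C\Lambda\Gamma\eta l^d\leq2^{-d-1}c$. Then (2) holds for large $k$, with $\kappa=2^{-d-2}c\Lambda^{-1}(\eta/9)^d$.
\end{proof}

For integers $\Gamma\geq1$, we put
\[
E_\Gamma=\Big\{x\in E:\limsup_{r\to0}r^{-d}\mu(\cball(x,2r))<\Gamma\Big\}.
\]
These sets increase with $\Gamma$, and by \eqref{eq:dens} they cover $\HM^d$-almost all of $E$.

\begin{proposition}\label{prop:rect}
The set $E$ is $d$-rectifiable.
\end{proposition}
\begin{proof}
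By Lemma \ref{le:lower}, $\HM^d(E)<\infty$. Put $J=E^{irr}\cap E_\Gamma$. By \eqref{eq:dens}, we have $\mu\mr J\leq C\Gamma\HM^d\mr J$, and $\mu\mr(Y\setminus J)$ has density zero at almost every point of $J$. So Lemma \ref{le:lower} shows that $\HM^d\mr J$ has positive lower density a.e.\ on $J$. As $\Gamma$ is arbitrary, Theorem \ref{thm:bate} applies to $E^{irr}$.

Suppose that $\HM^d(E^{irr})>0$. Then there are $\Gamma$ and $x\in E_\Gamma$ with $\HM^d(E^{rec}\cap\cball(x,r))=o(r^d)$. Let $\eta$ and $\kappa$ be given by Lemma \ref{le:key}. By Lemma \ref{le:lower}, there is $N\geq d$ such that, for all small $r$, the set $E\cap\cball(x,r)$ has an $\eta r/2$-net $p_1,\dots,p_N$, with repetitions allowed. The map $f(y)=(|y-p_i|)_{i\leq N}$ is 1-Lipschitz into $\ell_\infty^N$ and satisfies \eqref{eq:coarse}. Let $T_k$ and $A_k$ be as in Lemma \ref{le:key}.

Fix $t>0$, independently of $r$. By Theorem \ref{thm:bate}, there is a map $f':Y\to\R^N$, which is $\sqrt N$-Lipschitz for the Euclidean norm, with $|f'-f|\leq tr$ and $\HM^d(f'(E^{irr}))=0$. If $r$ is small, then for every $I$,
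\[
\LM^d\big(\pi_If'(E\cap\cball(x,r))\big)\leq N^{d/2}\HM^d(E^{rec}\cap\cball(x,r))<c_N(tr)^d.
\]
The set $E\cap\cball(x,r)$ is compact, so the strict inequality persists for a small neighborhood of it. The measure of the part of $T_k$ outside this neighborhood tends to zero. Hence $\LM^d(\pi_If'(T_k))\leq c_N(tr)^d$ for large $k$.

Let $g$ be given by Lemma \ref{le:grid} for $f'|_{T_k}$, the set $A_k$ and the mesh $tr$. By (A1), the set
\[
Q=g(T_k)\cup[f',g](A_k)\cup[f,f'](A_k)
\]
absorbs $f|_{A_k}$ over $T_k$. Since $g(T_k)$ is $\HM^d$-null, Lemmas \ref{le:track} and \ref{le:grid} give $\HM^d(Q)\leq C'\Gamma tr^d$, where $C'$ depends only on $d$ and $N$. If $t$ was chosen with $C'\Gamma t<\kappa$, this contradicts Lemma \ref{le:key}.
\end{proof}

\begin{theorem}\label{thm:lsc}
Suppose in addition that each $S_k$ is $d$-rectifiable, and that every compact subset of $U\setminus E$ meets only finitely many $S_k$. If $\V$ is semi-elliptic and $\V\mr S_k\wc\nu$, then $\V\mr E\leq\nu$.
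\end{theorem}
\begin{proof}
Fix $\Gamma$, let $\eta$ and $\kappa$ be given by Lemma \ref{le:key}, and let $0<\varepsilon<1/(12d)$ be small compared with $\kappa/\Gamma$. Every $d$-dimensional normed space embeds linearly and almost isometrically in some $\ell_\infty^N$. So, by Proposition \ref{prop:rect}, any Borel subset of $E_\Gamma$ is, up to a null set, a countable disjoint union of compact sets $P$ of the following kind: there are a $d$-dimensional subspace $W\subseteq\ell_\infty^N$ and a map $f:P\to W$ with
\[
(1-\varepsilon)|y-y'|\leq|f(y)-f(y')|\leq|y-y'|\quad\text{for }y,y'\in P.
\]
For such a set, $\V(P)\leq(1-\varepsilon)^{-d}\theta(W)\HM^d(P)$. We will show that
\begin{equation}\label{eq:goal}
\Theta^{*d}(\nu,x)\geq(1-C\Gamma\varepsilon)\theta(W)\quad\text{for }\HM^d\text{-a.e.\ }x\in P.
\end{equation}
By \eqref{eq:dens}, this gives $\nu(P)\geq(1-C\Gamma\varepsilon)(1-\varepsilon)^d\V(P)$. The theorem follows by summing over $P$, letting $\varepsilon\to0$, and then letting $\Gamma\to\infty$.

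Extend $f$ to a 1-Lipschitz map $Y\to\ell_\infty^N$. Almost every $x\in P$ satisfies $\mu(\cball(x,r)\setminus P)=o(r^d)$. Fix such a point, and translate $f$ so that $f(x)=0$. By Lemma \ref{le:lower},
\[
\sup\{\dist(y,P):y\in E\cap\cball(x,r)\}=o(r).
\]
Hence \eqref{eq:coarse} holds for small $r$. Fix a small $r$, and let $s_k$, $T_k$, $A_k$ be as in Lemma \ref{le:key}. By the additional hypothesis, $A_k\subseteq\nb(P,\varepsilon r)$ for large $k$. Consequently $f(A_k)\subseteq\nb(\partial D,3\varepsilon r)$, where $D=W\cap\cball(0,s_k)$.

Let $\Pi:\ell_\infty^N\to W$ be a linear projection of norm at most $d$, and put $p(z)=s_k\Pi z/|\Pi z|$. On $\nb(\partial D,3\varepsilon r)$, the map $p$ is $C$-Lipschitz and $|p-\id|\leq C\varepsilon r$. The set $R=[f,p\circ f](A_k)$ is therefore $d$-rectifiable, and by Lemma \ref{le:track},
\[
\HM^d(R)\leq C\Gamma\varepsilon r^d<\kappa r^d.
\]

We claim that $Q=f(T_k)\cup R\cup\partial D$ does not retract onto $\partial D$. Suppose that $\rho$ is a retraction. On $A_k$, the map $f$ is homotopic in $R$ to $p\circ f$. Composing this homotopy with $\rho$, we see that $p\circ f$ is homotopic in $\partial D$ to $\rho\circ f$. The last map extends to a map $T_k\to\partial D$. By (A1), $R\cup\partial D$ absorbs $f|_{A_k}$ over $T_k$, which contradicts Lemma \ref{le:key}.

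Semi-ellipticity now gives
\[
\theta(W)\omega_ds_k^d=\V(D)\leq\V(Q)\leq\V(T_k)+C\Gamma\varepsilon r^d.
\]
Passing to a subsequence with $s_k\to s\in[r/2,r]$, we get $\nu(\cball(x,s))\geq(1-C\Gamma\varepsilon)\theta(W)\omega_ds^d$. Since $r$ can be arbitrarily small, \eqref{eq:goal} holds.
\end{proof}

\section{Examples of $d$-retracts}\label{sec:retracts}
If $\Omega\subseteq X$ is a Lipschitz retract of $\cconv(\Omega)\cap\nb(\Omega,\delta)$ for some $\delta>0$, it is clearly a uniform $d$-retract. For doubling spaces much less is needed. Consider the following conditions on a point $x\in\Omega$ and numbers $r,\lambda>0$.
\begin{itemize}
\item[(D)] The ball $\cball(x,r)$ of $\Omega$ is covered by at most $\lambda$ balls of radius $r/2$.
\item[(LC)] For $0\leq k\leq d-1$, every $r$-Lipschitz map $\mathbb{S}^k\to\Omega$ whose image contains $x$ extends to a $\lambda r$-Lipschitz map from the unit ball of $\R^{k+1}$ to $\Omega$.
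\end{itemize}
We call $\Omega$ \emph{locally doubling}, respectively \emph{locally Lipschitz $(d-1)$-connected}, if for every bounded $\Omega_1\subseteq\Omega$ there are $\lambda,r_0>0$ such that (D), respectively (LC), holds for all $x\in\Omega_1$ and $r\leq r_0$. The construction below is that of Lang and Schlichenmaier \cite{LS}; it is used for currents in \cite{BWY}.

\begin{proposition}\label{prop:LC}
A complete, locally doubling and locally Lipschitz $(d-1)$-connected space $\Omega$ is a $d$-retract. It is a uniform $d$-retract if the same $\lambda$ and $r_0$ work at all points.
\end{proposition}
\begin{proof}
Embed $\Omega$ isometrically in any Banach space. Given $\Omega_0$, take $\lambda$ and $r_0$ for $\Omega_1=\Omega\cap\nb(\Omega_0,1)$. Constants $C$ depend only on $d$ and $\lambda$, and $\delta$ is small in terms of $d$, $\lambda$ and $r_0$. Let $S$ be as in Definition \ref{def:retract}, and put $t(y)=\dist(y,\Omega)$.

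For $j\in\Z$, let $N_j$ be a maximal $2^j$-separated subset of $\Omega$. For $p\in N_j$ and $y\in S\setminus\Omega$, put
\[
b_{j,p}(y)=2^{-j}\max\big\{0,\min\{t(y)-2^{j-1},\,2^{j+2}-|y-p|\}\big\}.
\]
If $2^j\leq t(y)<2^{j+1}$, then $b_{j,p}(y)\geq1/2$ for some $p$. If $b_{j,p}(y)>0$, then $2^{j-1}<t(y)\leq|y-p|<2^{j+2}$. By (D), the nerve $\Sigma$ of the nonempty sets $\{b_{j,p}>0\}$ is a locally finite complex of dimension at most $C$. We give it regular unit simplices.

The functions $b_{j,p}/\sum_{i,q}b_{i,q}$ define a map $\Psi:S\setminus\Omega\to\Sigma$, which is $C/t(y)$-Lipschitz near $y$. For a simplex $\sigma$, let $r_\sigma$ be the largest $2^j$ among its vertices $(j,p)$. It is comparable to $r_{\sigma'}$ for each face $\sigma'$ of $\sigma$, and to $t$ on $\Psi^{-1}(\sigma)$. Hence $Z=\Psi(S\setminus\Omega)$ meets each closed simplex in a compact set, and
\begin{equation}\label{eq:weighted}
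\sum_\sigma r_\sigma^d\HM^d(Z\cap\mathring\sigma)\leq C\HM^d(S\setminus\Omega).
\end{equation}

Suppose that $\dim\Sigma>d$, and let $\sigma$ be a simplex of top dimension. The radial projection onto $\partial\sigma$ from a point $z$ of the concentric half-size simplex has local Lipschitz constant at most $C/|y-z|$ at $y$. The average of $|y-z|^{-d}$ over $z$ is at most $C$, and almost every $z$ lies outside $Z$. So some $z\notin Z$ gives a projection which multiplies $\HM^d(Z\cap\mathring\sigma)$ by at most $C$. We do this in all simplices of top dimension, and repeat in the successive skeleta. This gives a continuous map $\phi$ from $Z$ to the $d$-skeleton, such that $\phi(Z\cap\sigma)\subseteq\sigma$ for every $\sigma$ and $\phi(Z)$ also satisfies \eqref{eq:weighted}.

Send each vertex $(j,p)$ to $p$. By (LC) and induction on skeleta, this extends to a map $g$ from the $d$-skeleton to $\Omega$ which is $Cr_\sigma$-Lipschitz on each $\sigma$. Put $\rho=g\circ\phi\circ\Psi$ on $S\setminus\Omega$, and $\rho=\id$ on $S\cap\Omega$. Then $|\rho(y)-y|\leq Ct(y)$, so $\rho$ is continuous. The measure estimate follows from \eqref{eq:weighted} for $\phi(Z)$.
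\end{proof}

\section{Plateau's problem}
Let $\Omega\subseteq X$, $\V$ and $m<\infty$ be as in Theorem \ref{thm:V}. Under either hypothesis of that theorem, we can fix a minimizing sequence $\{F_k\}$ such that $\Omega$ is a $d$-retract near $\Omega_0=\bigcup_kF_k$. Let $M$ and $\delta$ be the corresponding constants, and put $M_1=\beta^2M$.

We call a compact set $S\subseteq\cconv(\Omega)\cap\nb(\Omega_0,\delta)$ \emph{admissible} if it spans $L$. If also $\HM^d(S\setminus\Omega)<\infty$, then $\rho(S)$ is a competitor, because $\rho$ fixes $B_0$. Hence
\begin{equation}\label{eq:penalty}
m\leq\V(S\cap\Omega\setminus B_0)+M_1\V(S\setminus\Omega)\quad\text{for every admissible }S.
\end{equation}
In this section, the constants $c$ and $C$ depend only on $d$, $M$, $\delta$ and $m$.

\begin{proposition}\label{prop:reg}
Let $F\subseteq\Omega_0$ be a competitor with $\V(F\setminus B_0)\leq m+\varepsilon$, where $\varepsilon>0$ is small in terms of $d$, $M$ and $\delta$. Then there is an admissible set $E$ such that
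\begin{enumerate}
\item $E\subseteq\nb(B_0,C)\cap\nb(F,C\varepsilon^{1/d})$;
\item $E\setminus B_0$ is $d$-rectifiable, and $\HM^d(E\setminus F)+\HM^d(F\setminus E)\leq C\varepsilon$;
\item $\HM^d(E\cap\cball(x,r))\geq cr^d-C\varepsilon$ for $x\in E$ and $0<r<\min\{\delta/2,\dist(x,B_0)\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $K=\cconv(F)\cap\nb(F,\delta)$ is compact by Mazur's theorem. Consider the measure
\[
\Phi(S)=\V(S\cap F\setminus B_0)+2M_1\V(S\setminus F).
\]
Since $F\subseteq\Omega$, \eqref{eq:penalty} gives $\Phi(S)\geq m+M_1\V(S\setminus F)$ for every spanning set $S\subseteq K$. Let $\{S_j\}$ be a minimizing sequence for $\Phi$ among these sets, with $\Phi(S_j)\leq\Phi(F)\leq m+\varepsilon$. Then $\V(S_j\setminus F)\leq\varepsilon$.

Passing to a subsequence, we assume that $\HM^d\mr(S_j\cap F\setminus B_0)\wc\mu'$ and $\HM^d\mr(S_j\setminus F)\wc\mu''$. Put $\mu=\mu'+\mu''$ and $E'=B_0\cup\spt\mu$. By Lemma \ref{le:support}, $E'$ spans $L$. The measure $\mu'$ is bounded by $\HM^d\mr(F\setminus B_0)$ and is carried by $E'$. So
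\begin{equation}\label{eq:split}
\mu'\leq\HM^d\mr(F\cap E'\setminus B_0),\qquad\mu''(K)\leq\beta\varepsilon.
\end{equation}

Suppose that $x\in K$, $\dist(x,F)\leq\delta/2$ and $R<\min\{\delta/2,\dist(x,B_0)\}$. Then $\cconv(S_j\cap\cball(x,R))\subseteq K$. By Lemma \ref{le:replace} and the choice of $S_j$, the sequence $\{S_j\cap\cball(x,R)\}$ is $2\beta^2M_1$-quasiminimizing in $K\cap\oball(x,R)$, with $Y=K$. Put $E''=E'\cap\nb(F,\delta/2)$. By Proposition \ref{prop:rect}, $E''\setminus B_0$ is rectifiable. By Lemma \ref{le:lower},
\begin{equation}\label{eq:lowerreg}
\mu(\cball(x,r))\geq cr^d\quad\text{for }x\in E'',\ 0<r<\min\{\delta/2,\dist(x,B_0)\}.
\end{equation}
Since $\mu(K\setminus F)\leq\beta\varepsilon$, it follows that $c\dist(x,F)^d\leq\beta\varepsilon$ on $E''$. By \eqref{eq:dens}, it also follows that $\HM^d(E''\setminus F)\leq C\varepsilon$. If $\beta\varepsilon<c(\delta/2)^d$, then $E''$ is open and closed in $E'$.

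Consider the shells $\{i\delta\leq\dist(\cdot,B_0)\leq(i+1)\delta\}$ for $i=2,4,6,\dots$. Points in different shells are at least $\delta$ apart, and $\mu(K)\leq C$. By \eqref{eq:lowerreg} with $r=\delta/4$, some shell with $i\leq C$ misses $E''$. Put $E=E''\cap\nb(B_0,i\delta)$. This set contains $B_0$ and is open and closed in $E'$. So it is a retract of $E'$, and it spans $L$.

Property (1) is now clear. If $x\in E$ and $r<\delta/2$, then $F\cap E'\cap\cball(x,r)\subseteq E$, so (3) follows from \eqref{eq:split} and \eqref{eq:lowerreg}. Finally, \eqref{eq:penalty} gives $m\leq\V(E\cap F\setminus B_0)+C\varepsilon$. Hence $\V(F\setminus E)\leq C\varepsilon$, which completes (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
For large $k$, let $E_k$ be given by Proposition \ref{prop:reg} for $F_k$, with $\varepsilon=\varepsilon_k\to0$. The sets $E_k$ are uniformly bounded, and $\V(E_k\setminus B_0)\to m$.

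Fix $0<\eta<\delta$. By Proposition \ref{prop:reg}(3), for large $k$ an $\eta$-separated subset of $E_k\setminus\nb(B_0,\eta)$ has at most $C\eta^{-d}$ points. Since $B_0$ and each $E_k$ are compact, $E_k$ can be covered by a number of balls of radius $2\eta$ which is bounded independently of $k$. By Gromov's embedding theorem \cite[Section 6]{G1}, such a sequence admits isometric embeddings $\iota_k:E_k\to Y$ in one compact metric space $Y$. Passing to a subsequence, we assume that
\begin{itemize}
\item $\iota_k(E_k)$ converges in Hausdorff distance to a compact set $E_\infty$;
\item $\iota_k|_{B_0}$ converges uniformly to an isometric embedding $\iota:B_0\to E_\infty$;
\item $\HM^d\mr\iota_k(E_k\setminus B_0)\wc\mu$ and $\V\mr\iota_k(E_k\setminus B_0)\wc\nu$.
\end{itemize}
Embedding $Y$ in a Banach space and applying Lemma \ref{le:cont}, we get $\iota_*L=0$ in $\cech_{d-1}(E_\infty;G)$. By Proposition \ref{prop:reg}(3),
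\begin{equation}\label{eq:nohair}
E_\infty\setminus\iota(B_0)=\spt\mu\setminus\iota(B_0).
\end{equation}

Let $x\in E_\infty\setminus\iota(B_0)$ and $0<R<\min\{\delta/4,\dist(x,\iota(B_0))\}$. Put $S_k=\iota_k^{-1}(\cball(x,R))$. For large $k$, this set misses $B_0$, and $\cconv(S_k)\subseteq\cconv(\Omega)\cap\nb(F_k,\delta)$. So Lemma \ref{le:replace}, applied to $E_k$ with $T\subseteq S_k$ and $Q\subseteq\cconv(S_k)$, produces admissible sets. These sets satisfy \eqref{eq:penalty}, while for $S=E_k$ the right-hand side of \eqref{eq:penalty} tends to $m$. Hence $\{S_k\}$ is $\beta^2M_1$-quasiminimizing in $\oball(x,R)$.

By \eqref{eq:nohair}, Proposition \ref{prop:rect} and Theorem \ref{thm:lsc} apply in each of these balls. Thus $E_\infty\setminus\iota(B_0)$ is rectifiable, and
\begin{equation}\label{eq:final}
\V\mr(E_\infty\setminus\iota(B_0))\leq\nu,\qquad\nu(Y)=m.
\end{equation}

It remains to return to $\Omega$. For $z\in E_\infty$, choose $z_k\in E_k$ with $\iota_k(z_k)\to z$, and then $w_k\in F_k$ with $|w_k-z_k|\to0$. If $z=\iota(b)$, we take $z_k=w_k=b$. The sequence $\{w_k\}$ is bounded, and we put $q(z)=\Lim w_k$. Then $q:E_\infty\to\Omega$ is 1-Lipschitz, and $q\circ\iota$ is the identity on $B_0$. Hence $E=q(E_\infty)$ is a competitor. Since $E\setminus B_0\subseteq q(E_\infty\setminus\iota(B_0))$, this set is rectifiable, and $\V(E\setminus B_0)\leq m$ by \eqref{eq:final}.

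Now let $\Omega$ be proper, and let $\{F_k\}$ be the sequence in the last assertion. By Proposition \ref{prop:reg}(1), the closure of $\bigcup_k(E_k\cup F_k)$ in $X$ is compact. We take it as $Y$, and the inclusions as $\iota_k$. By Proposition \ref{prop:reg}(2), $\nu$ is also the limit of $\V\mr(F_k\setminus B_0)$. The set $E_\infty$ lies in $\Omega$, so it is a competitor and $\V(E_\infty\setminus B_0)\geq m$. By \eqref{eq:final}, $\nu=\V\mr(E_\infty\setminus B_0)$. By \eqref{eq:nohair}, $E_\infty=B_0\cup\spt\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
If the infimum is infinite, every competitor is a minimizer. Otherwise we apply Theorem \ref{thm:V} and Lemma \ref{le:elliptic}. For $d\leq2$, we take $\V=\HM^d$. If $\Omega$ has Euclidean $d$-tangents, we take mass$^*$, which equals $\HM^d$ on all Borel subsets of $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:examples}]
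In a proper space, limits along a free ultrafilter are generalized limits. So Proposition \ref{prop:LC} and Theorem \ref{thm:H} give (1) and the last case of (4). They also give (3). Indeed, $\mathbb{H}^n$ is proper and doubling, it satisfies (LC) at all points and scales for $d\leq n$ by \cite{WY}, and its tangents are Euclidean by Pansu's differentiability theorem.

Let $\Omega$ be a complete CAT(0) space, embedded in its Lipschitz-free Banach space. Its convex hull is the set of finitely supported probability measures, with the Wasserstein distance $W_1$. The barycenter map is 1-Lipschitz for this distance \cite[Theorem 6.3]{St}, and it extends to the closure. So $\Omega$ is a uniform $d$-retract. Next, $\Omega$ is a closed convex subset of its ultrapower, which is CAT(0). The nearest point projection onto $\Omega$ is 1-Lipschitz and provides generalized limits. Finally, for any four points of $\Omega$, the sum of the squared diagonals is at most the sum of the squared sides \cite[Section 2]{St}. This inequality passes to tangent norms, where it forces the parallelogram law. This proves (2).

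Closed convex subsets of Banach spaces are uniform $d$-retracts. In a weak$^*$ closed subset of a dual space, weak$^*$ limits along a free ultrafilter are generalized limits. Both properties pass to 1-Lipschitz retracts of a dual Banach space. An $L^1$ space is such a retract of its bidual, and an injective space $\Omega$ is such a retract of $\ell_\infty(\Omega)$. This proves (4).
\end{proof}

\section{Problems without minimizers}
The first construction below penalizes the distance to a plane, as in Bolza's example in the calculus of variations. The second uses the thin tentacles of the classical theory of Lebesgue area.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $W\subseteq\ell_\infty^N$, $D$ and $Q$ violate semi-ellipticity. Put $B_0=\partial D$ and $G=\R/\Z$. Since $\HM^{d+1}(Q)=0$, the topological dimension of $Q$ is at most $d$ \cite[Chapter VII]{HW}. For such a compact space, Hopf's extension theorem \cite[Chapter VIII]{HW} says that a map $B_0\to\mathbb{S}^{d-1}$ extends to $Q$ if it annihilates the kernel of $\cech_{d-1}(B_0;G)\to\cech_{d-1}(Q;G)$. As $Q$ does not retract onto $B_0$, this kernel is nonzero. We take it as $L$. Let $\alpha\V(D)$ be the infimum of $\V$ over the compact subsets of $\ell_\infty^N$ which span $L$. Then $\alpha<1$.

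Put $\Omega=[-2,2]^N$ and $w=1+\dist(\cdot,W)$. Give $\Omega$ the length metric in which a curve $\gamma$ has length $\int w(\gamma)\|\gamma'\|_\infty$. This metric is biLipschitz equivalent to the norm, and near a point $z$ their ratio tends to $w(z)$. So the volume of a Borel set $S$ in $\Omega$ is
\[
\V_\Omega(S)=\int_Sw^d\ud\V.
\]

Suppose that a competitor $S$ satisfies $\V_\Omega(S)\leq\alpha\V(D)$. Since $\V(S)\geq\alpha\V(D)$, we get $\HM^d(S\setminus W)=0$. By Lemma \ref{le:support}, $S\cap W$ spans $L$. Then $S\supseteq D$, since otherwise $S\cap W$ would retract onto $B_0$. This contradicts $\alpha<1$.

It remains to show that the infimum in $\Omega$ is at most $\alpha\V(D)$. Given $\tau>0$, choose a spanning set $Q'\subseteq\ell_\infty^N$ with $\V(Q')\leq(\alpha+\tau)\V(D)$. Choose finitely many disjoint discs $D_i=z_i+r_iD$ in the relative interior of $D$, with $\V(D\setminus\bigcup_iD_i)\leq\tau$. We take the $r_i$ so small that the sets $Q_i=z_i+r_iQ'$ lie in $\Omega\cap\nb(W,\tau)$. Put
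\[
S=\Big(D\setminus\bigcup_i(D_i\setminus\partial D_i)\Big)\cup\bigcup_iQ_i.
\]
In the perforated disc, a class $g[\partial D]\in L$ equals $\sum_ig[\partial D_i]$, and $g[\partial D_i]$ vanishes in $Q_i$. So $S$ is a competitor. It satisfies $\V_\Omega(S)\leq\tau+(1+\tau)^d(\alpha+\tau)\V(D)$, and we let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $D$ be the closed unit ball of $\R^d$, and put $t_k=2^{-k}$ and $c=\frac13\LM^d(D\setminus\frac12D)$. We construct Lipschitz maps $u_k:D\to[-1,1]^{d+1}$ which vanish outside $\frac12D$. For each dyadic subcube $\Delta$ of $[-1,1]^{d+1}$ of generation $k$, the map $u_k$ will equal the center of $\Delta$ on some ball $D_\Delta\subseteq\frac12D$.

Start with $u_0=0$. To obtain $u_{k+1}$, choose disjoint balls $\cball(z,2r)$ inside each $D_\Delta$, one for each child $\Delta'$ of $\Delta$. Let $u_{k+1}$ be the center of $\Delta'$ on $D_{\Delta'}=\cball(z,r)$, interpolate linearly in $|x-z|$ on $\cball(z,2r)\setminus\cball(z,r)$, and keep $u_k$ elsewhere. The graph over each annulus has measure $O(r^{d-1})$. The measures $a_k$ of the graphs of $u_k$ increase with $k$. Since $d\geq2$, we can take the radii so small that $a=\lim a_k$ is finite and $a-a_k<ct_k^2$ for all $k$. The maps $u_k$ converge uniformly to a map $u_\infty$ whose image is $[-1,1]^{d+1}$.

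With $t_\infty=0$, put
\[
E_k=\big\{\big(x,u_k(x),t_k(1-|x|^2)\big):x\in D\big\}\quad(0\leq k\leq\infty),\qquad\Omega=\bigcup_{0\leq k\leq\infty}E_k.
\]
Then $\Omega\subseteq\R^{2d+2}$ is compact, and any two of the discs $E_k$ meet exactly in $B_0=\partial D\times\{0\}$. Take $G=\Z$ and $L=\cech_{d-1}(B_0;\Z)$. Each $E_k$ is a competitor. We have $\HM^d(E_\infty)=\infty$, because $E_\infty$ projects onto a $(d+1)$-cube. For finite $k$, the area formula gives
\[
a<a_k+ct_k^2\leq\HM^d(E_k)\leq(1+2t_k)a.
\]

It thus suffices to show that every competitor $E$ contains some $E_k$. Suppose not. Then for each $k\leq\infty$ there is an interior point $x_k$ of $D$ such that the point of $E_k$ over $x_k$ is not in $E$. Since $E$ is closed, we may take $x_k=x_\infty$ for all large $k$. On $E\cap E_k$, project to $D$, and then radially from $x_k$ onto $\partial D$. Only finitely many centers occur, so these maps define a continuous retraction of $E$ onto $B_0$. This is impossible, since $E$ spans $L\neq0$. Hence the infimum is $a$, and it is not attained.
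\end{proof}

\begin{thebibliography}{99}
\bibitem{Alm} F. J. Almgren, \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems among surfaces of varying topological type and singularity structure}, Ann. of Math. 87 (1968).
\bibitem{APT} J. C. \'Alvarez Paiva and A. C. Thompson, \emph{Volumes on normed and Finsler spaces}, in: A Sampler of Riemann--Finsler Geometry, MSRI Publ. 50, 2004.
\bibitem{AK1} L. Ambrosio and B. Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000).
\bibitem{AK2} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).
\bibitem{BWY} G. Basso, S. Wenger and R. Young, \emph{Undistorted fillings in subsets of metric spaces}, Adv. Math. 423 (2023).
\bibitem{Bate} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. 224 (2020).
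\bibitem{BI} D. Burago and S. Ivanov, \emph{Minimality of planes in normed spaces}, Geom. Funct. Anal. 22 (2012).
\bibitem{DGM} C. De Lellis, F. Ghiraldin and F. Maggi, \emph{A direct approach to Plateau's problem}, J. Eur. Math. Soc. 19 (2017).
\bibitem{DV} T. De Pauw and I. Vasilyev, \emph{On the existence of mass minimizing rectifiable $G$ chains in finite dimensional normed spaces}, arXiv:1812.04520.
\bibitem{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin, \emph{A direct approach to Plateau's problem in any codimension}, Adv. Math. 288 (2016).
\bibitem{ES} S. Eilenberg and N. Steenrod, \emph{Foundations of Algebraic Topology}, Princeton Univ. Press, 1952.
\bibitem{F1} Y. Fang, \emph{Existence of minimizers for the Reifenberg Plateau problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016).
\bibitem{F2} Y. Fang, \emph{Quasiminimal sets and Plateau's problem with \v{C}ech homological conditions on $C^2$ submanifold}, arXiv:2005.02003.
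\bibitem{F3} Y. Fang, \emph{On the Reifenberg Plateau problem in Hilbert space}, arXiv:2210.16858.
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{G1} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).
\bibitem{G2} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983).
\bibitem{HP} J. Harrison and H. Pugh, \emph{General methods of elliptic minimization}, Calc. Var. Partial Differential Equations 56 (2017).
\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.
\bibitem{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).
\bibitem{Lab} C. Labourie, \emph{Weak limits of quasiminimizing sequences}, arXiv:2002.08876.
\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005).
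\bibitem{LN} J. R. Lee and A. Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. 160 (2005).
\bibitem{LLNR} Y. Liokumovich, B. Lishak, A. Nabutovsky and R. Rotman, \emph{Filling metric spaces}, Duke Math. J. 171 (2022).
\bibitem{LW} A. Lytchak and S. Wenger, \emph{Area minimizing discs in metric spaces}, Arch. Ration. Mech. Anal. 223 (2017).
\bibitem{Rei} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960).
\bibitem{St} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).
\bibitem{W1} S. Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. 15 (2005).
\bibitem{W2} S. Wenger, \emph{Plateau's problem for integral currents in locally non-compact metric spaces}, Adv. Calc. Var. 7 (2014).
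\bibitem{WY} S. Wenger and R. Young, \emph{Lipschitz extensions into jet space Carnot groups}, Math. Res. Lett. 17 (2010).
\end{thebibliography}
\end{document}
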